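\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Gc}{\Gamma_{\rm cusp}}
\newcommand{\Ge}{\Gamma_{\rm eik}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exponentiation and screening of cusped Wilson lines\\[2mm] in large representations}
\vskip 1cm
{\bf Abstract}
\end{center}

\noindent
We consider the cusp anomalous dimension of Wilson lines in ${\cal N}=4$ super Yang-Mills with gauge group $U(N)$, in the semiclassical limit $g\to0$ with $g^2$ times the highest weight fixed. For the symmetric representation of large rank $k$ it has been conjectured to equal its 1-loop value, proportional to $g^2k^2$, for all angles. We show that this depends on whether the geometric angle $\phi$ or the internal angle $\theta$ is larger. For $\theta\le\phi$ a Bogomolny-type bound shows that the 1-loop formula is exact for every $g^2k$, and likewise for any other representation. For $\theta>\phi$ the conjecture fails at large $g^2k$. The lines can be screened by scalar clouds that solve Nahm's equations, and upper and lower bounds show that the $SU(N)$ part of the anomalous dimension grows only linearly in $k$. The coefficient of $k^2$ is then $N$ times smaller than conjectured.

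\tableofcontents

\section{Introduction}

A corner in the contour of a Wilson loop produces a logarithmic divergence \cite{polyakov}. The expectation value behaves as $e^{-\Gc T}$, where $T\to\infty$ is the logarithm of the ratio of the two cutoffs. In a conformal theory, $\Gc$ is the ground state energy of a static quark and antiquark on the unit $S^3$. They sit at a distance $\pi-\phi$, where $0\le\phi<\pi$ is the deflection angle.

In ${\cal N}=4$ super Yang-Mills the two half-lines also couple to the six scalars, through unit vectors $n_1$ and $n_2$ \cite{malda}. This gives a second angle $0\le\theta\le\pi$, with $\cos\theta=n_1\cdot n_2$ \cite{DrFo}. The cusp is supersymmetric at $\theta=\phi$ \cite{zarembo}, and the first order away from that locus follows from localization \cite{CHMS}.

For finite angles and large representations, the main proposal is due to Correa, Schaposnik Massolo and Trancanelli \cite{CST}. They conjectured that a Wilson loop in the symmetric representation $S_k$ with $k\gg N$ is the exponential of its 1-loop term, for any contour. For the cusp this means $\Gc=\Ge(\mu)$, where
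\be
\Ge(\mu)=\frac{g^2|\mu|^2}{8\pi^2}\,(\cos\phi-\cos\theta)\frac{\phi}{\sin\phi}\,,\qquad |\mu|^2=\sum_{i=1}^N\mu_i^2\,.
\label{eik}
\ee
Here $g$ is the Yang-Mills coupling and $\mu=(k,0,\ldots,0)$ is the highest weight. They showed that ladder diagrams dominate at each loop order, and reproduced (\ref{eik}) at $\phi=0$ from a D3-brane. The brane computation was extended in \cite{CS} to a straight line with arbitrary scalar couplings. For the 1/2 BPS circle, exponentiation follows from the matrix model \cite{HK,RR}.

Large representations have since been studied in the double-scaling limit \cite{BGT,CKMR,RR,ACKMR}
\be
g\to0\,,\qquad g^2\mu\ \ \text{and}\ \ N\ \ \text{fixed}\,,
\label{limit}
\ee
in which the theory is classical and (\ref{eik}) is the energy of an Abelian Coulomb field. A strong Coulomb field in Yang-Mills theory can be unstable to screening \cite{screening}. It was found in \cite{ACKMR} that this happens for non-supersymmetric Wilson lines, while a BPS line has no such instability. To our knowledge, it has not been determined whether the Coulomb field is the ground state for two BPS lines that meet at a non-BPS cusp.

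We address this question in the limit (\ref{limit}), for any $N\ge2$ and any highest weight $\mu_1\ge\dots\ge\mu_N$. All formulas refer to the leading order, $1/g^2$. Our first result establishes exponentiation on one side of the BPS locus:
\be
\boxed{\ \Gc=\Ge(\mu)\,,\qquad [\,\theta\le\phi\,,\quad \text{any }g^2\mu\,]\ }\,.
\label{main1}
\ee
This includes the purely geometric cusp and, as $\phi\to\pi$, the quark-antiquark potential.

Our second result is that exponentiation fails everywhere on the other side once $g^2\mu$ is large. Write $\mu=\bar\mu+\mu'$, with $\bar\mu\propto(1,\ldots,1)$ and $\sum_i\mu_i'=0$, and let $\varrho_i=(N+1-2i)/2$ be the Weyl vector. Then
\be
\boxed{\ c_0\min\big(g^2|\mu'|^2,|\mu'|\big)\le\Gc-\Ge(\bar\mu)\le 2\varrho\cdot\mu+\frac{C_0}{g^2}\,,\qquad[\,\theta>\phi\,]\ }\,.
\label{main2}
\ee
The constants $c_0>0$ and $C_0\ge 0$ do not depend on $g$ or $\mu$, and $C_0=0$ when $\phi=0$. For $S_k$ one has $\Ge(\bar\mu)=\Ge(\mu)/N$, so that
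\be
\lim_{g^2k\to\infty}\frac{\Gc(S_k)}{\Ge(S_k)}=
\begin{cases}1\,,&\theta<\phi\,,\\ 1/N\,,&\theta>\phi\,.\end{cases}
\ee
For the purely internal cusp treated in \cite{CST} we obtain the explicit bounds
\be
\Gc(S_k)\le\frac1M\,\frac{g^2k^2}{8\pi^2}(1-\cos\theta)+(M-1)k\,,\qquad[\,\phi=0\,,\quad M=1,\ldots,N\,]\,.
\label{main3}
\ee
The conjectured value is the case $M=1$. The case $M=2$ is lower as soon as $g^2k(1-\cos\theta)>16\pi^2$.

We use one physical input, namely the standard identification of the ground state energy in the limit (\ref{limit}) with the infimum of the classical energy. Everything else is derived from that variational problem, and the lower bounds assume no symmetry of the fields.

\section{Semiclassical description}
\label{setup}

A Wilson line can be written as a path integral over a color charge conjugate to ${\rm diag}(\mu)$. In the limit (\ref{limit}) this term and the bulk action are both of order $1/g^2$, so $g^2$ plays the role of $\hbar$ \cite{CKMR,ACKMR}. At leading order the fermions can be set to zero.

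\subsection{The energy functional}

The classical data on $S^3$ are Hermitian matrices: the gauge field $A$, the electric field $E$, the scalars $\Phi_I$ ($I=0,\ldots,5$) and their momenta $\Pi_I$. We write $D=\nabla-i[A,\cdot\,]$ and $C_{IJ}=i[\Phi_I,\Phi_J]$, and $B$ is the magnetic field. The symbol $|Z|^2$ means $\tr Z^\dagger Z$ summed over free indices, and $\|Z\|^2=\int|Z|^2$. Away from the sources we impose Gauss' law,
\be
D\cdot E=i[\Phi_I,\Pi_I]\,.
\label{gauss}
\ee

The quark is at $x_1$ and the antiquark at $x_2$, and we set $\eta_1=1$, $\eta_2=-1$. At a small distance $r$ from $x_a$ the fields approach those of a 1/2 BPS line. That is, in some gauge
\be
\Phi_I=n_{aI}\frac qr+{\cal O}(1)\,,\qquad E=\eta_a\frac{q\,\hat r}{r^2}+{\cal O}(r^{-1})\,,\qquad q=\frac{g^2}{8\pi}\,{\rm diag}(\mu)\,,
\label{bc}
\ee
with $A={\cal O}(1)$ and $\Pi={\cal O}(r^{-1})$. The first derivatives of $A$ and of the remainder in $\Phi$ are ${\cal O}(r^{-1})$. The gauge is chosen separately at the two sources, so their relative color orientation is free. Elsewhere all fields are piecewise smooth, and $A$, $E$, $\Phi$ are continuous.

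Let $S^3_\epsilon$ be the sphere with two balls of radius $\epsilon$ removed, and let $\oint_a$ be the integral over the small sphere around $x_a$. The energy is
\begin{align}
g^2H=\lim_{\epsilon\to0}\bigg\{&\int_{S^3_\epsilon}\Big(|E|^2+|B|^2+|\Pi|^2+|D\Phi|^2+|\Phi|^2+\sum_{I<J}|C_{IJ}|^2\Big)\nonumber\\
&-2\sum_a\eta_a\oint_a\tr(n_a\!\cdot\!\Phi\;E_r)\bigg\}\,.
\label{H}
\end{align}
The last term is the scalar coupling of the Wilson lines, with each color charge expressed through its electric flux. It cancels the self-energy divergence. The problem to be solved is
\be
\Gc=\inf H\qquad\text{subject to (\ref{gauss}) and (\ref{bc})}\,.
\ee

Our main tool is a completion of squares in the style of Bogomolny \cite{bogo}. For any continuous, piecewise smooth adjoint field $\Lambda$, Gauss' law gives
\be
\nabla\cdot\tr(\Lambda E)=\tr(E\cdot D\Lambda)+\tr\big(\Pi_I\,i[\Lambda,\Phi_I]\big)\,.
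\label{test}
\ee
Adding this identity to (\ref{H}) we find
\begin{align}
g^2H=\lim_{\epsilon\to0}\bigg\{\int_{S^3_\epsilon}\Big(&|E+D\Lambda|^2+|\Pi+i[\Lambda,\Phi]|^2+|B|^2+|D\Phi|^2+|\Phi|^2-|D\Lambda|^2\nonumber\\
&+\sum_{I<J}|C_{IJ}|^2-|[\Lambda,\Phi]|^2\Big)+2\sum_a\oint_a\tr\big[(\Lambda-\eta_an_a\!\cdot\!\Phi)E_r\big]\bigg\}\,.
\label{master}
\end{align}
If $\Lambda=\eta_an_a\cdot\Phi$ near the sources, the integrand is ${\cal O}(r^{-2})$ and the surface term is absent. The limit in (\ref{H}) therefore exists.

\subsection{The Coulomb solution}

Let $r_a$ be the distance from $x_a$, and define
\be
G_a=\frac{\pi-r_a}{\pi\sin r_a}\,,\qquad v=G_1\cos r_1-G_2\cos r_2\,,\qquad G_*=G_2(x_1)=\frac{\phi}{\pi\sin\phi}\,.
\ee
Away from the sources $\nabla^2G_a=G_a$ and $\nabla^2v=0$. The Coulomb solution is
\be
\Phi=q\,(n_1G_1+n_2G_2)\,,\qquad E=-q\nabla v\,,\qquad A=\Pi=0\,.
\label{coulomb}
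\ee
Its energy density is a total derivative. The source $x_1$ contributes $4\pi\,\tr[q(qv-n_1\cdot\Phi)]_{x_1}=4\pi G_*(\cos\phi-\cos\theta)\,\tr q^2$, and $x_2$ contributes the same. Hence
\be
g^2H_{\rm Coulomb}=8\pi G_*(\cos\phi-\cos\theta)\,\tr q^2=g^2\,\Ge(\mu)\,,
\label{Hc}
\ee
and $\Gc\le\Ge(\mu)$ for all angles.

The trace and traceless parts of the fields decouple in (\ref{gauss})--(\ref{H}). The trace part is free. Its energy is stationary at the Coulomb solution and has a positive second variation, so its minimum is always $\Ge(\bar\mu)$.

\section{Exact exponentiation for $\theta\le\phi$}
\label{lower}

We now bound $H$ from below. The idea is to split the scalar couplings into a part that forms a BPS cusp and a part that involves a single scalar. We treat $\theta>\phi$ at the same time, since that case is needed in the appendix.

Choose an orthonormal basis $e_0,\ldots,e_5$ of $\mathbb R^6$ in which
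\be
n_1=\sqrt t\,e_0+\sqrt{1-t}\,m_1\,,\qquad n_2=\pm\sqrt t\,e_0+\sqrt{1-t}\,m_2\,,
\label{split}
\ee
where $m_1,m_2$ are unit vectors in the $(e_1,e_2)$ plane with $m_1\cdot m_2=\cos\phi$. We take the upper sign for $\theta\le\phi$ and the lower sign for $\theta>\phi$. Then
\be
t=\frac{\cos\theta-\cos\phi}{\pm1-\cos\phi}\in[0,1]\,,
\ee
with $t=0$ at $\theta=\phi$. Embed $S^3$ in $\mathbb R^4$ so that $x_a=(\eta_am_a,0,0)$, which puts the sources at distance $\pi-\phi$. Let $X=(X_1,X_2)$ be the first two coordinates and $X\cdot\Phi=X_1\Phi_1+X_2\Phi_2$. In (\ref{master}) we take
\be
\Lambda=\nu\cdot\Phi=\sqrt t\,w\,\Phi_0+\sqrt{1-t}\;X\cdot\Phi\,,\qquad
w=\begin{cases}v/u\,,&\theta\le\phi\,,\\ 1\,,&\theta>\phi\,,\end{cases}
\ee
where $u=G_1+G_2$. Since $|v|\le u$, we have $|w|\le1$ and $|\nu|\le1$. Also $\nu(x_a)=\eta_an_a$. The gradient term splits as
\be
|D\Lambda|^2=|D(w\Phi_0)|^2+|D(X\cdot\Phi)|^2-|DR|^2\,,\qquad R=\sqrt{1-t}\,w\,\Phi_0-\sqrt t\;X\cdot\Phi\,.
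\label{R}
\ee

\subsection{Commutator terms}

We claim that at every point
\be
\sum_{I<J}|C_{IJ}|^2-\sum_J|\nu_IC_{IJ}|^2\ \ge\ (1-|X|^2)\,|C_{12}|^2\,.
\label{quartic}
\ee
The terms with an index $J\ge3$ add up to a non-negative quantity because $|\nu|\le1$. In terms of $K=(C_{12},C_{20},C_{01})$, the other terms equal $(1-|\nu|^2)|K|^2+|\nu\cdot K|^2$. For $|\nu|<1$ the matrix of this quadratic form has inverse $(1-\nu\nu^T)/(1-|\nu|^2)$. Its minimum at fixed $C_{12}$ is therefore
\be
\frac{1-|\nu|^2}{1-tw^2}\,|C_{12}|^2=\Big(1-\frac{1-t}{1-tw^2}\,|X|^2\Big)|C_{12}|^2\,.
\ee
Since $w^2\le1$ this gives (\ref{quartic}). The case $|\nu|=1$ follows by continuity.

Next consider the surface term of (\ref{master}). Near $x_a$ we have $X-\eta_am_a={\cal O}(r)$, and its component along $m_a$ is ${\cal O}(r^2)$. Thus $(X-\eta_am_a)\cdot\Phi={\cal O}(r)$, and only $\Phi_0$ contributes in the limit. Using (\ref{R}) and (\ref{quartic}) and dropping non-negative terms, we obtain
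\be
g^2H\ \ge\ I_0+I_{12}+\|DR\|^2+\sum_{I\ge3}\|\Phi_I\|^2\,,
\label{pieces}
\ee
where
\begin{align}
I_0&=\lim_{\epsilon\to0}\bigg\{\int_{S^3_\epsilon}\big(|D\Phi_0|^2+|\Phi_0|^2-|D(w\Phi_0)|^2\big)+2\sqrt t\sum_a\oint_a\big(w-w(x_a)\big)\tr(\Phi_0E_r)\bigg\}\,,\nonumber\\
I_{12}&=\lim_{\epsilon\to0}\int_{S^3_\epsilon}\big({\cal Q}+|B|^2+(1-|X|^2)|C_{12}|^2\big)\,,\\
{\cal Q}&=\sum_{I=1,2}\big(|D\Phi_I|^2+|\Phi_I|^2\big)-|D(X\cdot\Phi)|^2\,.\nonumber
\end{align}

\subsection{The BPS pair of scalars}

The supersymmetry of the cusp with $\theta=\phi$ suggests that $I_{12}\ge0$. We verify this directly. Write $X_1+iX_2=c\,e^{i\alpha}$ and $X_3+iX_4=s\,e^{i\beta}$, with $c=\cos\sigma$, $s=\sin\sigma$ and $0\le\sigma\le\pi/2$. The metric is $d\sigma^2+c^2d\alpha^2+s^2d\beta^2$, and the sources lie on the circle $\sigma=0$. Define
\be
\Phi_\parallel=\cos\alpha\,\Phi_1+\sin\alpha\,\Phi_2\,,\qquad Y=-\sin\alpha\,\Phi_1+\cos\alpha\,\Phi_2\,,\qquad P=s\,\Phi_\parallel\,.
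\ee
Then $X\cdot\Phi=c\,\Phi_\parallel$ and $|D(c\Phi_\parallel)|^2+|DP|^2=|D\Phi_\parallel|^2+|\Phi_\parallel|^2$. It follows that
\be
{\cal Q}=|DP|^2+|DY|^2+\Big(1+\frac1{c^2}\Big)|Y|^2+\frac{|P|^2}{s^2c^2}+\frac{2}{sc^2}\,\tr(PD_\alpha Y-YD_\alpha P)\,.
\ee
Expanding the squares and using $[D_\sigma,D_\alpha]=-i[F_{\sigma\alpha},\cdot\,]$ and $i[P,Y]=sC_{12}$, one finds
\begin{align}
{\cal Q}+\frac{|F_{\sigma\alpha}|^2}{c^2}+s^2|C_{12}|^2={}&\Big|D_\sigma P-\frac{D_\alpha Y}c-\frac P{sc}\Big|^2+\Big|D_\sigma Y+\frac{D_\alpha P}c-\frac scY\Big|^2\nonumber\\
&+\frac{|D_\beta P|^2+|D_\beta Y|^2}{s^2}+\Big|\frac{F_{\sigma\alpha}}c-sC_{12}\Big|^2+\frac{\partial_\sigma J^\sigma+\partial_\alpha J^\alpha}{sc}\,,
\label{squares}
\end{align}
with
\be
J^\sigma=\tr\big(P^2+s^2Y^2-2s\,YD_\alpha P\big)\,,\qquad J^\alpha=2s\,\tr(YD_\sigma P)\,.
\ee

The last term of (\ref{squares}) integrates to zero with the measure $sc\,d\sigma\,d\alpha\,d\beta$. There are three boundaries to check.
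\begin{itemize}
\item At $\sigma=0$, away from the sources, $J^\sigma=0$.
\item At $\sigma=\pi/2$ the $\alpha$ circle shrinks. There $\Phi_1,\Phi_2$ do not depend on $\alpha$ and $D_\alpha P=Y$. So $J^\sigma=\tr(\Phi_\parallel^2-Y^2)$, whose average over $\alpha$ vanishes.
\item Near a source, (\ref{bc}) shows that $P$, $Y$ and $s\,DP$ are bounded. So $J$ is bounded and its flux is ${\cal O}(\epsilon)$.
\end{itemize}
Since $|B|^2\ge|F_{\sigma\alpha}|^2/c^2$ and $1-|X|^2=s^2$, we conclude that $I_{12}\ge0$.

\subsection{The remaining scalar}

Let $\theta\le\phi$ and write $\Phi_0=u\chi$, so that $w\Phi_0=v\chi$. By (\ref{bc}), $\chi\to\sqrt t\,q$ at each source. The equations $\nabla^2u=u$ and $\nabla^2v=0$ give
\be
|D\Phi_0|^2+|\Phi_0|^2-|D(w\Phi_0)|^2=(u^2-v^2)|D\chi|^2+\tfrac12\nabla\cdot\big(|\chi|^2\,\nabla(u^2-v^2)\big)\,.
\label{ground}
\ee
The first term on the right is non-negative. Near $x_a$,
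\be
u^2-v^2=\frac{2b}r+{\cal O}(1)\,,\qquad w=\eta_a\big(1-br+{\cal O}(r^2)\big)\,,\qquad b=G_*(1-\cos\phi)\,.
\ee
At each source the divergence in (\ref{ground}) contributes $4\pi bt\,\tr q^2$, and the surface term in $I_0$ contributes $-8\pi bt\,\tr q^2$. Therefore
\be
g^2H\ \ge\ I_0\ \ge\ -8\pi bt\,\tr q^2=8\pi G_*(\cos\phi-\cos\theta)\,\tr q^2\,.
\ee
This is the Coulomb energy (\ref{Hc}). The Coulomb solution is thus a global minimum for every $q$, which proves (\ref{main1}).

For $\theta>\phi$ we have $w=1$ and $I_0=\|\Phi_0\|^2$. In this case (\ref{pieces}) gives
\be
g^2H\ \ge\ \|\Phi_0\|^2+\|DR\|^2+\sum_{I\ge3}\|\Phi_I\|^2\,,\qquad[\,\theta>\phi\,]\,.
\label{positive}
\ee

\section{Screening for $\theta>\phi$}
\label{upper}

For $\theta>\phi$ the Coulomb energy is positive and quadratic in $\mu$. We now construct configurations that cancel the $SU(N)$ flux of each source at a cost linear in $\mu$. They obey (\ref{gauss}) and (\ref{bc}), so their energies are upper bounds on $\Gc$. The trace part of the fields is kept equal to its Coulomb value, and we describe only the traceless part. We assume that the traceless part $q'$ of $q$ is non-zero.

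\subsection{The screening cloud}

A Wilson line stays supersymmetric when powers of a complex scalar orthogonal to $n_a$ are inserted on it \cite{DK}. This suggests a cloud made of that scalar. Let $\psi$ be the distance from $x_1$, and let $Y_1,Y_2$ be two scalars orthogonal to both $n_1$ and $n_2$. On the hemisphere $\psi\le\pi/2$ we take $A=0$, $Y_j=Y_j(\psi)$ and
\begin{gather}
n_1\cdot\Phi=\frac{P(\psi)}{\sin\psi}\,,\qquad \Lambda=P\cot\psi\,,\qquad E=-\nabla\Lambda\,,\nonumber\\
\Pi_{Y_1}=-i[\Lambda,Y_1]+Y_2\,,\qquad \Pi_{Y_2}=-i[\Lambda,Y_2]-Y_1\,.
\label{cloud}
\end{gather}
All other components vanish. With a dot for $d/d\psi$, we require Nahm's equations \cite{nahm},
\be
\dot P=i[Y_1,Y_2]\,,\qquad \dot Y_1=i[Y_2,P]\,,\qquad \dot Y_2=i[P,Y_1]\,,
\label{nahm}
\ee
and the boundary conditions $P(0)=q'$, $P(\pi/2)=0$. The equations imply $\ddot P=-[Y_j,[P,Y_j]]$. Both sides of Gauss' law then equal $2\dot P-\ddot P\cot\psi$.

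To solve (\ref{nahm}) we use its known reduction to a Toda chain \cite{ward} and a variational argument of the kind used in \cite{donaldson}. Let $e_{ij}$ be the matrix units and $H_j=e_{jj}-e_{j+1,j+1}$. For diagonal $P$ and $Y_1+iY_2=\sqrt2\sum_jz_je_{j,j+1}$ with real $z_j$, the equations become
\be
\dot P=-\sum_{j=1}^{N-1}z_j^2H_j\,,\qquad \dot z_j=-z_j\,\tr(H_jP)\,.
\label{toda}
\ee
Write $q'=\sum_ja_jH_j$. Since the entries of $q'\neq0$ are non-increasing and sum to zero, all $a_j>0$. For a real traceless diagonal matrix $h(\psi)$, put $y_j=\tr(H_jh)$ and consider
\be
{\cal F}[h]=\int_0^{\pi/2}\Big(\tr\dot h^2+\sum_je^{-2y_j}\Big)d\psi+2\sum_ja_j\,y_j(0)\,.
\ee
This functional is convex. It is also coercive: $y_j(0)$ differs from the mean $\bar y_j$ by at most a constant times the $L^2$ norm of $\dot h$, Jensen's inequality gives $\int e^{-2y_j}\ge\frac\pi2e^{-2\bar y_j}$, and $\frac\pi2e^{-2\bar y_j}+2a_j\bar y_j\to\infty$ as $|\bar y_j|\to\infty$. So it has a minimizer. For $P=\dot h$ and $z_j=e^{-y_j}$, the Euler-Lagrange equations are (\ref{toda}), and the natural boundary conditions are $P(0)=q'$ and $P(\pi/2)=0$.

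For $N=2$ and $\mu=(k,0)$ the solution is elementary:
\be
P=\frac p2\tan\!\big[p(\tfrac\pi2-\psi)\big]H_1\,,\qquad z_1=\frac{p}{\sqrt2\cos[p(\frac\pi2-\psi)]}\,,\qquad p\tan\frac{\pi p}2=\frac{g^2k}{8\pi}\,,
\ee
with $0<p<1$.

We compute the energy of the hemisphere from (\ref{master}). There are no surface terms, because $\Lambda$ vanishes at the equator and $\Lambda-n_1\cdot\Phi={\cal O}(\psi)$. Using (\ref{nahm}),
\be
g^2H_{\rm cloud}=8\pi\int_0^{\pi/2}\sin^2\psi\,\big(|\dot P|^2+|\dot Y|^2+|Y|^2\big)\,d\psi\,.
\label{Hcloud}
\ee
Let $y=|Y|^2$ and $W=\tr(P\,i[Y_1,Y_2])$. Nahm's equations give $\dot y=4W$ and $\dot W=|\dot P|^2+|\dot Y|^2$, so the bracket equals $\ddot y/4+y$. We integrate by parts twice and use $W(\pi/2)=0$ and (\ref{toda}):
\be
g^2H_{\rm cloud}=4\pi\int_0^{\pi/2}y\,d\psi=8\pi\sum_j\int_0^{\pi/2}z_j^2\,d\psi=8\pi\sum_ja_j=g^2\,\varrho\cdot\mu\,.
\label{rho}
\ee
The energy of the cloud does not depend on the coupling. For $N=2$ it is $k/2$, the number of adjoint quanta of unit energy needed to screen a spin $k/2$.

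\subsection{Internal cusp}

For $\phi=0$ the sources are antipodal. On the second hemisphere we put the mirror image of (\ref{cloud}), with $n_1$ replaced by $n_2$ and $(E,\Pi)$ by $(-E,-\Pi)$. This preserves Gauss' law and gives the correct singularity at $x_2$. At the equator $Y_1,Y_2$ match, while $E$ and $P$ vanish. The fields $E$ and $\Phi$ are therefore continuous for every $\theta$. Adding the trace part,
\be
\Gc\le\Ge(\bar\mu)+2\varrho\cdot\mu\,,\qquad[\,\phi=0\,,\quad\text{any }\theta\,]\,.
\ee
This is the upper bound in (\ref{main2}) with $C_0=0$.

For $S_k$ the same construction can be carried out in the upper left $U(M)$ block, with all other entries set to zero. The trace part of the block has energy $\Ge(S_k)/M$ and the two clouds have energy $(M-1)k$. This proves (\ref{main3}).

\subsection{Generic cusp}

For $\phi>0$ we cut off each cloud at the radius $r_0=(\pi-\phi)/2$. We must show that the cost of doing so is bounded uniformly in $q'$.

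Write $P=\sum_jP_jH_j$ and $S=\sum_jP_j=\tr(\varrho P)$, with $\varrho$ viewed as a diagonal matrix. By (\ref{toda}) each $P_j$ decreases to zero, so $P_j\ge0$. The quantity $\ell=\sum_jz_j^2-\tr P^2$ is conserved, and it is positive because $P(\pi/2)=0$. Hence
\be
-\dot S=\tr P^2+\ell\ \ge\ S^2/|\varrho|^2\,,
\ee
which gives $S(\psi)\le|\varrho|^2/\psi$. Integrating $-\dot S\ge\ell$ over $[\pi/4,\pi/2]$ gives $\ell\le16|\varrho|^2/\pi^2$. So $P$ and $z_j$ are bounded on $\psi\ge r_0/4$ independently of $q'$. By (\ref{toda}) the same holds for their derivatives.

Keep the cloud for $\psi\le r_0/4$, and deform it with fixed smooth cutoff functions in three steps.
\begin{enumerate}
\item On $[r_0/4,r_0/2]$, keep $P$ and replace $z_j$ by $\tilde z_j\ge z_j$, interpolating from $z_j$ to $z_j+1$.
\item On $[r_0/2,3r_0/4]$, keep $\tilde z_j=z_j+1$ and turn $P$ off.
\item On $[3r_0/4,r_0]$, turn $\tilde z_j$ off.
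\end{enumerate}
Throughout we take $E=-\nabla(P\cot\psi)$ and $\Pi_{Y_1}+i\Pi_{Y_2}=i\sqrt2\sum_j\pi_je_{j,j+1}$. Gauss' law becomes
\be
2\sum_j\tilde z_j\pi_jH_j=2\dot P-\ddot P\cot\psi\,,
\ee
which we solve for $\pi_j$. In the first step the coefficient of $H_j$ on the right is ${\cal O}(z_j^2)$. In the second step $\tilde z_j\ge1$, and in the third $\pi_j=0$. So the $\pi_j$ are uniformly bounded too.

The shell $r_0/4\le\psi\le r_0$ thus contributes to (\ref{master}) at most a constant that depends on $N$ and $\phi$. The core contributes at most $g^2\varrho\cdot\mu$, since the integrand of (\ref{Hcloud}) is non-negative. Placing the mirror cloud at $x_2$ proves the upper bound in (\ref{main2}). The lower bound is proved in the appendix.

\subsection{Instability of the Coulomb solution}

The Coulomb solution can also cease to be a local minimum. Take $\mu=(k,0,\ldots,0)$ and $\Delta=g^2k/8\pi$. Perturb (\ref{coulomb}) by
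\be
Y_1=\delta\,z(x)\,(e_{12}+e_{21})\,,\qquad \Pi_{Y_1}=-i[qv,Y_1]\,,
\ee
where $z$ is even under the reflection that exchanges the sources. The induced charge density is proportional to $\delta^2vz^2H_1$. It is odd and integrates to zero, so Gauss' law is restored by a change of $E$ of order $\delta^2$. With $\Lambda=qv$, equation (\ref{master}) gives
\be
g^2(H-H_{\rm Coulomb})=2\delta^2\int\Big[(\nabla z)^2+z^2+\Delta^2\big(|n_1G_1+n_2G_2|^2-v^2\big)z^2\Big]+{\cal O}(\delta^4)\,.
\ee
At $\phi=0$ we have
\be
|n_1G_1+n_2G_2|^2-v^2=1-2(1-\cos\theta)\frac{\psi(\pi-\psi)}{\pi^2\sin^2\psi}\,.
\ee
Choose $z=e^{-\Delta\min(\psi,\pi-\psi)}$ and let $\theta\to0$ with $\gamma=g^2k(1-\cos\theta)/8\pi^2$ fixed, so that $\Delta\to\infty$. The integral becomes $2\Delta^2(1-\gamma+o(1))\int z^2$. For small $\theta$ the Coulomb solution is therefore not even a local minimum once $g^2k(1-\cos\theta)>8\pi^2(1+o(1))$.

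\section{Discussion}

The failure of exponentiation for $\theta>\phi$ is compatible with the diagrammatic analysis of \cite{CST}. Perturbation theory follows the Coulomb solution, and another configuration takes over at a finite value of $g^2k$. The effect also differs from the screening found in \cite{ACKMR}, which is a short-distance instability of a single line. Here each line is stable on its own, and the energy that drives the screening comes from the other line.

The two clouds of Sec.~\ref{upper} have opposite R-charges and no angular momentum. The screened configuration thus has the conserved charges of the cusp without insertions, and no symmetry prevents the two from mixing. We expect their overlap to be exponentially small in $k$. It then matters that $\Gc$ is defined by taking $T\to\infty$ before $k\to\infty$.

We have worked at fixed $N$. The D3-brane of \cite{CST} requires $N\ll k\ll N^2$ and large $\lambda=g^2N$. In that regime $g^2k=\lambda k/N\to\infty$, far above the threshold set by the case $M=2$ of (\ref{main3}), which does not depend on $N$. We therefore expect that this brane describes an excited state, and that a lower state is given by (\ref{cloud}) on a stack of two D3-branes. We have not controlled the quantum corrections in that regime, so this is an expectation and not a result.

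Two questions remain open within the limit (\ref{limit}). First, (\ref{main2}) fixes the order of growth of the $SU(N)$ part but not its coefficient, and we do not claim that our screened configurations are minimizers. Second, for $\theta>\phi$ we have bounded the transition point only from above. It would also be interesting to find the condition that replaces $\theta\le\phi$ for a general contour.

\appendix

\section{Linear lower bound}

Here we prove the first inequality in (\ref{main2}). We assume $\theta>\phi$, keep only the traceless part of the fields, and write ${\cal H}=g^2H$. The letter $C$ denotes constants that depend only on the angles.

Let $r_0=(\pi-\phi)/2$ and $\omega=\pi/2r_0$. In the ball $r<r_0$ around $x_a$ define
\be
\Lambda=\eta_a\cos(\omega r)\,n_a\cdot\Phi\,,\qquad P=\sin(\omega r)\,n_a\cdot\Phi\,,
\ee
and let $Y$ denote the five scalars orthogonal to $n_a$. Outside the balls set $\Lambda=0$. Write ${\cal E}=E+D\Lambda$ and $\tilde\Pi=\Pi+i[\Lambda,\Phi]$. Inside the balls $|D\Lambda|^2+|DP|^2=|D(n_a\cdot\Phi)|^2+\omega^2|n_a\cdot\Phi|^2$. The surface term in (\ref{master}) vanishes, and we obtain
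\be
\|{\cal E}\|^2+\|\tilde\Pi\|^2+\|B\|^2+\int_{\rm balls}\!\big(|DP|^2+|DY|^2+|[P,Y]|^2\big)+\int_{\rm rest}\!|D\Phi|^2\le{\cal H}+\omega^2\|\Phi\|^2\,.
\label{crude}
\ee

\subsubsection*{Control of the scalars}

We first show that
\be
\|\Phi\|^2\le C\,{\cal H}\,.
\label{L2}
\ee
Any unit vector orthogonal to $n_1$ and $n_2$ can serve as $e_3$ in (\ref{split}). So (\ref{positive}) controls all such components of $\Phi$. It also controls $\Phi_0$. Since $e_0\cdot(n_1+n_2)=0$ and $e_0\cdot(n_1-n_2)=2\sqrt t>0$, it controls the component along $n_1-n_2$ as well. For $\theta=\pi$ this proves (\ref{L2}).

For $\theta<\pi$ choose $e_1$ along $n_1+n_2$, so that only $\Phi_1$ remains. Suppose that ${\cal H}/\|\Phi_1\|^2\to0$ along some sequence of configurations, with arbitrary $q'$. Put $f=|\Phi_1|/\|\Phi_1\|$ and $\tilde f=|R|/\|\Phi_1\|$. By the definition of $R$, $\tilde f-\sqrt t\,|X_1|f\to0$ in $L^2$. By (\ref{positive}) and Kato's inequality $|\nabla|R||\le|DR|$, also $\|\nabla\tilde f\|\to0$. The Poincar\'e inequality then shows that a subsequence of $|X_1|f$ converges in $L^2$ to a constant. By Fatou's lemma this constant is zero, because $\|f\|=1$ and $1/|X_1|$ is not square integrable.

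Hence $f^2$ concentrates on the sphere $X_1=0$. This sphere avoids the sources, which lie at $X_1=\pm\cos(\phi/2)$. On a fixed neighborhood of it, (\ref{crude}) and Kato's inequality bound $\nabla f$ in $L^2$. The Sobolev inequality then bounds $f$ in $L^6$ there, which excludes concentration. This contradiction proves (\ref{L2}).

Consequently every term on the left of (\ref{crude}) is at most $C\,{\cal H}$.

\subsubsection*{Control of the charge}

In the ball around $x_1$ use the radial gauge $A_r=0$, and set $\zeta=\cos(\omega r)\,q'/|q'|$. Integrating (\ref{test}) over the ball, with $\zeta$ in place of $\Lambda$, gives
\be
4\pi|q'|=\int\tr\Big(D\Lambda\cdot D\zeta+i[\Lambda,Y]\cdot i[\zeta,Y]-{\cal E}\cdot D\zeta-\tilde\Pi_I\,i[\zeta,\Phi_I]\Big)\,.
\label{charge}
\ee
In this gauge the angular components obey $\sin r\,A_\perp=\int_0^r\sin r'\,F_{r\perp}\,dr'$. With norms taken over the ball, the one-dimensional Hardy inequality gives $\|A_\perp/r\|\le2\|B\|$. The three-dimensional one, together with Kato's inequality, gives $\|Y/r\|\le C(\|DY\|+\|Y\|)$. From $\Lambda=P\cot\omega r$ we also have $r|D\Lambda|\le C(|DP|+|\Phi|)$ and $r|[\Lambda,Y]|\le C|[P,Y]|$. Therefore
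\be
\|D\zeta/r\|\le C\big(1+\sqrt{\cal H}\big)\,,\qquad \|Y/r\|+\|rD\Lambda\|+\|r[\Lambda,Y]\|\le C\sqrt{\cal H}\,.
\ee
Applying the Cauchy-Schwarz inequality to each term of (\ref{charge}), we find $|q'|\le C(\sqrt{\cal H}+{\cal H})$. Thus ${\cal H}\ge C^{-1}\min(|q'|^2,|q'|)$. Since $|q'|=g^2|\mu'|/8\pi$ and the trace part contributes at least $\Ge(\bar\mu)$, this is the lower bound in (\ref{main2}).

\end{document}
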